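\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ft}{$\mathrm{F_{12}}$}
\begin{document}

\title{Model-independent test of the mean-field scenario for the glass
transition from a sum rule for the configurational entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Estimates of the static glass transition temperature $T_s$ from
relaxation spectra have relied on fitting a particular schematic
mode-coupling model. We show that the fit can be dispensed with. In any
spherical spin-glass model, with any number of correlators and any
polynomial memory kernel, the configurational entropy at the dynamical
transition $T_d$ is the weighted average over the correlators of
$(2\pi)^{-1}\int(2\delta-\sin2\delta)\,\dd\ln\omega$, where
$\delta(\omega)$ is the loss angle and the integral covers the
$\alpha$-peak. Above $T_d$, the error of this sum rule is cubic in the
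loss angle at the cutoff. The spectra therefore also fix the temperature
slope of the entropy, and with it a lower bound on $T_s$. We further
prove that, for a given highest plateau, no model has a larger ratio
$T_d/T_s$ than the pure $p$-spin expression. For a
temperature-independent Hamiltonian, placing $T_s$ at the Kauzmann
temperature of salol would require a plateau above $0.98$.
\end{abstract}

\maketitle

How the slow dynamics of a supercooled liquid is related to its loss of
entropy is one of the oldest questions in the study of the glass
transition \cite{kauzmann}.

The mean-field scenario of Kirkpatrick, Thirumalai and Wolynes \cite{ktw}
answers it with two transitions. At $T_d$, the dynamics is arrested as in
the ideal mode-coupling theory (MCT) \cite{gotze}, and the Gibbs measure
splits into exponentially many states. At a lower temperature $T_s$,
usually identified with the Kauzmann temperature $T_K$, the
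configurational entropy $\Sigma$ of these states vanishes. Krakoviack and
Alba-Simionesco \cite{kas} confronted this picture with experiment. They
converted a fit of light-scattering spectra by the schematic \Ft\ model
into a spherical spin glass, and found $T_s$ close to $T_d$ and above the
calorimetric glass temperature $T_g$, both for salol and for CKN.

The scenario has since been worked out for particles in large dimension
\cite{puz,ikezam}, and spherical models with several species have been
studied statically and dynamically \cite{chemou,cipcug}. The MCT exponents
have been derived from static replica quantities \cite{calta}. In
simulations, $\Sigma$ is obtained by thermodynamic integration, from
overlap fluctuations or from recurring patterns \cite{bos,javerzat}, and
it has been correlated numerically with the Lyapunov exponent \cite{wang}.
These determinations of $\Sigma$ need a Hamiltonian or microscopic
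configurations.

For spectroscopic data, the issue raised in Ref.~\cite{kas} has thus, to
our knowledge, not been resolved. The \Ft\ model has one driving
correlator and a plateau of at most $1/2$. The other kernels tried there
did not fit the data, and it was left undecided whether the high value of
$T_s$ reflects the model or the theory.

In this Letter, we treat at once all the mode-coupling models that derive
from a spherical spin glass. We first obtain a sum rule which gives
$\Sigma$ from the loss angles, with no reference to the vertices. We then
show that it also gives $\dd\Sigma/\dd T$ and a lower bound on $T_s$, and
we derive a second, sharp bound from the plateau heights alone. Finally,
we apply both bounds to the temperatures reported for salol and CKN.

Consider $N$ spins divided into $n$ species. Species $a$ contains $w_aN$
spins and has its own spherical constraint. The Hamiltonian is Gaussian,
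with $\beta^2\,\overline{H[{\bf s}]H[{\bf s}']}=N\,\Xi(q)$, where
$q=(q_1,\dots,q_n)$ collects the normalized overlaps and
\[
\Xi(q)=\sum_k c_k(T)\,q_1^{k_1}\cdots q_n^{k_n}
\]
is any polynomial without constant or linear terms. The vertices
$c_k\ge0$ are smooth functions of $T$. They are proportional to $1/T^2$
if $H$ does not depend on temperature, and they are linear in $T$ in the
extrapolation of Ref.~\cite{kas}. With $F_a=\partial_a\Xi/w_a$, the
equilibrium Langevin dynamics obeys \cite{chs,bckm}
\begin{equation}
\tau_a\dot\phi_a(t)+\phi_a(t)+\int_0^t m_a(t-t')\,\dot\phi_a(t')\,\dd t'=0,
\qquad m_a(t)=F_a(\phi(t)),
\label{mct}
\end{equation}
with $\phi_a(0)=1$ and $\tau_a>0$ continuous in $T$. The statics is
governed by the potential
\begin{equation}
V(q;T)=\frac12\Big(\sum_a w_aL(q_a)-\Xi(q)\Big),\qquad L(q)=-q-\ln(1-q).
\label{pot}
\end{equation}
Indeed, the one-step replica free energy with cluster size $x$ near $1$
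exceeds the paramagnetic one by $-(1-x)TV$ at first order. Hence $T_s$ is
the temperature at which $V$ first takes negative values on cooling
\cite{cs,talagrand}. The \Ft\ model is the case $n=1$,
$\Xi=v_1q^2/2+v_2q^3/3$, and the auxiliary correlator of Ref.~\cite{kas}
is a species of vanishing weight. We take Eqs.~(\ref{mct}) and
(\ref{pot}) as the definition of the scenario.

We use the following theorem of G\"otze and Sj\"ogren \cite{gs}.
Equation~(\ref{mct}) has a unique solution, which depends continuously on
the parameters on bounded time intervals. Each $\phi_a$ is completely
monotone, \emph{i.e.}\ a superposition of decaying exponentials with
non-negative weights. The long-time limit $f(T)$ is the componentwise
largest solution in $[0,1)^n$ of $q_a/(1-q_a)=F_a(q)$, which is the
equation $\nabla V=0$. We consider a discontinuous transition: $f(T)=0$
for $T>T_d$, and $f\equiv f(T_d)\ne0$. The configurational entropy per
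spin at the transition is $\Sigma_d=V(f;T_d)$ \cite{fpm}.

The observable quantities are the susceptibilities
$\chi_a(z)=1-z\int_0^\infty e^{-zt}\phi_a(t)\,\dd t$, which satisfy
\begin{equation}
\frac1{\chi_a(z)}=1+\tau_az+z\int_0^\infty e^{-zt}m_a(t)\,\dd t .
\label{dyson}
\end{equation}
Writing $\chi_a(-i\omega)=\chi_a'+i\chi_a''$, we introduce the loss angle
$\delta_a(\omega)=\arctan(\chi_a''/\chi_a')$ and the integral
\begin{equation}
S_a(\Omega)=\frac1{2\pi}\int_0^\Omega
\big(2\delta_a(\omega)-\sin2\delta_a(\omega)\big)\frac{\dd\omega}{\omega}.
\label{S}
\end{equation}
Neither depends on the normalization of the spectrum. Our main result is
the following. \emph{There are absolute constants $C,\delta_0>0$ such
that, for every model, every $T>T_d$ and every cutoff $\Omega$ at which
all $\delta_a(\Omega)\le\delta_0$,}
\begin{equation}
\Big|V\big(\phi(1/\Omega);T\big)-\sum_aw_aS_a(\Omega)\Big|
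\le C\sum_aw_a\,\delta_a(\Omega)^3 .
\label{rule}
\end{equation}
The combination $2\delta-\sin2\delta$ is known in another setting, the
thermal entropy of self-consistent quantum many-body theories, where it
is weighted by a derivative of the Bose or Fermi function \cite{baym}.
The residual entropy of a quantum spin liquid has also been expressed
through the phase of a propagator \cite{gps}. We have not found
Eq.~(\ref{rule}), or its limit (\ref{alpha}) below, in the literature.

To prove Eq.~(\ref{rule}), put $R_a=-\dot\phi_a$ and integrate
$\dd\Xi(\phi(t))/\dd t=-\sum_aw_am_aR_a$ up to infinite time, where
$\phi=0$. This gives
\begin{equation}
V(\phi(t);T)=\sum_aw_aW_a(t),\qquad
2W_a(t)=-\ln(1-\phi_a(t))-\int_t^\infty(1+m_a)R_a\,\dd t' .
\label{W}
\end{equation}
The vertices have disappeared and the species have separated, so we drop
the index $a$. The kernel $m$ is completely monotone, being a polynomial
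with non-negative coefficients in such functions. By Eq.~(\ref{dyson}),
$1/\chi$ is then analytic off the negative real axis, is positive on the
positive axis, and maps the upper half plane into itself. The logarithm
of such a function has a Nevanlinna representation with a density
$0\le\vartheta\le1$ (Theorem 6.10 of Ref.~\cite{ssv}), which here reads
\begin{equation}
u(z)\equiv\ln\frac{\chi(\Omega z)}{\chi(\Omega)}
=\int_0^\infty\frac{(1-z)\,\vartheta(\Omega s)\,\dd s}{(z+s)(1+s)},
\qquad
\delta(\Omega)=\int_0^\infty\frac{\vartheta(\Omega s)\,\dd s}{1+s^2}.
\label{nev}
\end{equation}
Let $\Gamma$ be the contour which arrives along the ray
$-i+re^{-3\pi i/4}$, follows the right half of the unit circle from $-i$
to $i$, and leaves along $i+re^{3\pi i/4}$. On $\Gamma$ one has $|z|\ge1$
and $|z+s|\ge(1+s)\cos(3\pi/8)$, so that
\begin{equation}
|u(z)|\le6\,|z|\,\delta(\Omega).
\label{ubound}
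\end{equation}
We need three linear functionals,
\begin{gather*}
[g]=\int_\Gamma\frac{\dd z}{2\pi i}\,\frac{e^zg(z)}{z},\qquad
\bar g=\frac1\pi\int_{-\pi/2}^{\pi/2}g(e^{i\theta})\,\dd\theta,\\
\{G\}=\int_\Gamma\!\int_\Gamma\frac{\dd z\,\dd z'}{(2\pi i)^2}\,
\frac{e^{z+z'}G(z,z')}{z'(z+z')}.
\end{gather*}
The contours $\Gamma$ and $-\Gamma$ meet only at $\pm i$, at non-zero
angles, so the singularity at $z+z'=0$ is absolutely integrable. Laplace
inversion gives
\begin{equation}
1-\phi(1/\Omega)=\chi(\Omega)\,[e^u],\qquad
1+m(1/\Omega)=[e^{-u}]/\chi(\Omega).
\label{inv}
\end{equation}

The next step is to express $W-S$ through $u$ alone. Consider
\[
D(t,\Omega)=\int_{\Omega\Gamma}\!\int_{\Omega\Gamma}
\frac{\dd z\,\dd z'}{(2\pi i)^2}\,
\frac{e^{(z+z')t}}{z'(z+z')}\,\frac{\chi(z)}{\chi(z')} ,
\]
which converges because $\chi$ and $1/\chi$ grow at most linearly on the
contour. Differentiation in $t$ factorizes the integral, and
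$\partial_tD=(1+m)R$. To change $\Omega_1$ into $\Omega_2>\Omega_1$,
enlarge the two contours one after the other. Only the pole $z+z'=0$
contributes. Its residue, $\chi(-z')\,\dd z'/(2\pi iz'\chi(z'))$, is
integrated along the paths traced by the two crossing points, from
$i\Omega_1$ to $i\Omega_2$ and from $-i\Omega_2$ to $-i\Omega_1$. These
paths avoid the real axis and can be moved onto the imaginary one. Since
$\chi(-i\omega)/\chi(i\omega)=e^{2i\delta(\omega)}$, the result is
$\Omega\,\partial_\Omega D=\pi^{-1}\sin2\delta(\Omega)$. Moreover
$D(1/\Omega,\Omega)=\{e^{u(z)-u(z')}\}$. This tends to $\{1\}$ as
$\Omega\to0$, by Eq.~(\ref{ubound}), because $\chi\to1$ and $\delta\to0$.
Therefore
\[
\{e^{u(z)-u(z')}-1\}=-\int_{1/\Omega}^\infty(1+m)R\,\dd t
+\frac1\pi\int_0^\Omega\sin2\delta\,\frac{\dd\omega}\omega .
\]
Likewise,
\[
\frac2\pi\int_0^\Omega\delta\,\frac{\dd\omega}\omega=-\ln\chi(\Omega)-\bar u,
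\]
since the right-hand side is minus the average of $\ln\chi$ over the half
circle of radius $\Omega$, vanishes as $\Omega\to0$, and has derivative
$2\delta/\pi$ with respect to $\ln\Omega$. Combining these identities
with Eqs.~(\ref{W}) and (\ref{inv}), we obtain the exact formula
\[
2W(1/\Omega)-2S(\Omega)=E(1),\qquad
E(\lambda)=-\ln[e^{\lambda u}]+\lambda\bar u
+\{e^{\lambda u(z)-\lambda u(z')}-1\}.
\]

It remains to show that $E(1)$ is cubic in $\delta$. The factor $e^z$
decays exponentially along $\Gamma$, and $[1]=1$. By Eq.~(\ref{ubound}),
there is thus an absolute $\delta_0$ such that, on the disc
$|\lambda|\le\delta_0/\delta(\Omega)$, one has
$|[e^{\lambda u}]-1|\le1/2$ and $E$ is analytic and bounded by an absolute
constant. Its first Taylor coefficients follow from two identities,
\[
\{g(z')\}=\bar g/2,\qquad \{g(z)h(z')+h(z)g(z')\}=[g]\,[h].
\]
The first holds because the integral over $z$ encloses the pole $-z'$
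exactly when $z'$ is on the half circle. The second follows on exchanging
$z$ and $z'$ in its last term. Together they give
$\{g(z)\}=[g]-\bar g/2$, and then
\[
\{u(z)-u(z')\}=[u]-\bar u,\qquad \{(u(z)-u(z'))^2\}=[u^2]-[u]^2 .
\]
As $\ln[e^{\lambda u}]=\lambda[u]+\lambda^2([u^2]-[u]^2)/2+O(\lambda^3)$,
the terms of orders $\lambda$ and $\lambda^2$ cancel in $E$. The Schwarz
lemma yields $|E(1)|\le\mathrm{const}\,(\delta/\delta_0)^3$, which proves
Eq.~(\ref{rule}). The same argument gives $[e^u]=1+O(\delta)$ and
$[e^u][e^{-u}]=1+O(\delta^2)$. Hence, at $t=1/\Omega$,
\begin{equation}
1-\phi=\chi(\Omega)\,(1+O(\delta)),\qquad
\frac{\phi}{1-\phi}-m=\frac{O(\delta^2)}{\chi(\Omega)} .
\label{local}
\end{equation}

Now let $T$ decrease to $T_d$, and afterwards $\Omega$ to zero. By
continuity of the solution, $\phi(1/\Omega)\to f$ and
$\chi_a(-i\Omega)\to1-f_a>0$, so the error in Eq.~(\ref{rule})
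disappears. This order of limits places the cutoff between the
$\alpha$-peak and the fast processes, and we may write the result as
\begin{equation}
\Sigma_d=\frac1{2\pi}\sum_aw_a\int_{\alpha\text{-peak}}
\big(2\delta_a-\sin2\delta_a\big)\,\dd\ln\omega .
\label{alpha}
\end{equation}
Each mode contributes an entropy fixed by its own spectrum, however it is
coupled to the others. As a check, take a Debye peak,
$\chi=1-f+f/(1-i\omega)$. Then
$\int\delta\,\dd\ln\omega=-(\pi/2)\ln(1-f)$ and
$\int\sin2\delta\,\dd\ln\omega=2\pi f/(2-f)$, which gives
\begin{equation}
\Sigma_{\rm D}(f)=-\frac12\ln(1-f)-\frac f{2-f}.
\label{debye}
\end{equation}
The pure $p$-spin model has an exponential $\alpha$ relaxation and
$f=(p-2)/(p-1)$. One recovers its known threshold complexity
$\frac12\ln(p-1)-(p-2)/p$ \cite{cstap}.

We next turn to the static transition, for which the temperature
dependence is needed. We assume here that the transition is generic: all
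$f_a$ are positive, the matrix $\partial_a\partial_b\Xi(f)$ is
irreducible, and $\Xi$ has a term of degree at least three at $T_d$. For
$\epsilon=T-T_d>0$, fix the cutoff $\Omega(T)$ by
$\sum_aw_a\chi_a(\Omega)=\sum_aw_a(1-f_a)$, and put
$S(T)=\sum_aw_aS_a(\Omega(T))$. \emph{Then}
\begin{equation}
S(T)=\Sigma_d+\Sigma_d'\,\epsilon+O(\epsilon^{3/2}),\qquad
\Sigma_d'\equiv\partial_TV(f;T_d).
\label{slope}
\end{equation}
\emph{If the vertices are convex functions of $T$ and $\Sigma_d'>0$, it
follows that}
\begin{equation}
T_s\ge T_*\equiv T_d-\Sigma_d/\Sigma_d' .
\label{Tstar}
\end{equation}
Convexity covers both the linear and the $1/T^2$ laws. In words, the
tangent to $S(T)$ at $T_d$ reaches zero at or below the static
transition. Equation~(\ref{Tstar}) is immediate, since $V(f;T)$ is concave
in $T$ and is therefore negative below $T_*$. The content lies in
Eq.~(\ref{slope}), which makes $T_*$ a spectroscopic quantity. We derive
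it without assuming the MCT scaling laws.

Observe first that, at $T_d$, \emph{$f$ minimizes $V$ on the set
$q\ge f$}. A minimizer $q$ exists because $V$ diverges as any $q_a\to1$.
If $q_a>f_a$, then $\partial_aV(q)=0$. If $q_a=f_a$, then
$\partial_aV(q)\ge0$ by minimality and $\partial_aV(q)\le0$ because $F_a$
is non-decreasing. So $q$ is stationary, and $q=f$ by the maximum property
of $f$. Let $\mathcal H$ be the Hessian of $V$ at $f$. By the
Perron--Frobenius theorem, its lowest eigenvalue is simple and has a
positive eigenvector $e$. This eigenvalue is non-negative by the
observation just made. It is zero, since otherwise the implicit function
theorem would continue $f$ above $T_d$.

Denote by $\langle\cdot\rangle$ the time average with density
$\Omega e^{-\Omega t}$, and set
$\Phi_a=\langle\phi_a\rangle=1-\chi_a(\Omega)$ and $\Delta=\Phi-f$. The
choice of cutoff means that $w\cdot\Delta=0$. Moreover $\Delta\to0$ with
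$\epsilon$. Indeed, $\Phi$ increases with frequency, and at a small fixed
frequency it converges as $T\to T_d$ to a value slightly above $f$. This
bounds $\Delta$ from above, and $w\cdot\Delta=0$ then bounds it from
below. Equation~(\ref{dyson}) can be written as
\[
\frac2{w_a}\,\partial_aV(\Phi;T)=r_a\equiv
\tau_a\Omega+\langle F_a(\phi)\rangle-F_a(\Phi),
\]
and $r_a\ge0$ because decreasing functions of $t$ are positively
correlated. Expanding around $f$, we find
$w_ar_a/2=(\mathcal H\Delta)_a+O(|\Delta|^2+\epsilon)$. Projection on $e$
shows that every $r_a$ is $O(|\Delta|^2+\epsilon)$. So is
$\mathcal H\Delta$, and so is $\Delta$, because $\mathcal H$ is injective
on $w\cdot\Delta=0$. Hence $\Delta=O(\epsilon)$ and $r=O(\epsilon)$.

To pass from $r$ to the loss angles, define
\[
g_a=\chi_a(\Omega)-\chi_a(2\Omega)=\int_0^\infty R_a(t)\,h(\Omega t)\,\dd t,
\qquad h(x)=e^{-x}(1-e^{-x}).
\]
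One has
\[
\langle\phi_b\phi_c\rangle-\Phi_b\Phi_c=\iint R_b(t)R_c(t')
\big(1-e^{-\Omega\min(t,t')}\big)e^{-\Omega\max(t,t')}\,\dd t\,\dd t'
\ge g_bg_c .
\]
Some $F_a$ has a monomial containing a product $\phi_b\phi_c$, possibly
with $b=c$. For this pair $r_a\ge\mathrm{const}\,g_bg_c$, so
$g_bg_c=O(\epsilon)$. Furthermore, all the $g_a$ are comparable. By
Eq.~(\ref{dyson}) and $\chi_a(2\Omega)\ge\chi_a(\Omega)/2$,
\[
\frac{2g_a}{\chi_a(\Omega)^2}\ge\frac1{\chi_a(2\Omega)}-\frac1{\chi_a(\Omega)}
\ge\int_0^\infty\partial_bF_a(\phi(t))\,R_b(t)\,h(\Omega t)\,\dd t .
\]
For $\Omega t\le\eta\equiv\min_cf_c/2$, each $\phi_c(t)\ge\Phi_c-\eta$
stays away from zero. As $R_b$ decreases, this time range carries at least
a fixed fraction of $g_b$. Thus $g_a\ge\mathrm{const}\,g_b$ whenever
$\partial_a\partial_b\Xi(f)>0$, and irreducibility gives
$g_a=O(\epsilon^{1/2})$ for all $a$. Equation~(\ref{nev}) at $z=2$ then
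yields
$\delta_a(\Omega)\le4\ln(\chi_a(\Omega)/\chi_a(2\Omega))=O(\epsilon^{1/2})$.

Finally, put $q=\phi(1/\Omega)$. Equation~(\ref{local}) shows that
$q-f=O(\epsilon^{1/2})$ and $\nabla V(q;T)=O(\epsilon)$, and we also have
$\nabla V(f;T)=O(\epsilon)$. The trapezoidal rule on the segment from $f$
to $q$, whose error is $O(|q-f|^3)$, gives
$V(q;T)-V(f;T)=O(\epsilon^{3/2})$. With Eq.~(\ref{rule}), this proves
Eq.~(\ref{slope}). The cubic error is essential here, since one of order
$\delta$ or $\delta^2$ would mask the slope.

A second bound requires only the plateau heights, and no genericity
assumption. For $0<f<1$, define
\[
p(f)=\frac{2-f}{1-f},\qquad A(f)=\frac{f^2}{2-f},\qquad
\rho(f)=\min_{0<q<1}\frac{L(q)}{A(f)\,(q/f)^{p(f)}} .
\]
\emph{In every model, $\Sigma_d\le\sum_aw_a\Sigma_{\rm D}(f_a)$. The
function $\rho$ is non-decreasing, and the static transition has been
passed once all the vertices exceed $\rho(f_{\max})$ times their values at
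$T_d$, where $f_{\max}=\max_af_a$. In particular, for a
temperature-independent Hamiltonian,}
\begin{equation}
(T_d/T_s)^2\le\rho(f_{\max}).
\label{ratio}
\end{equation}
The pure $p$-spin model has $\Xi=A(f)(q/f)^p$ at $T_d$ and attains both
bounds, for every integer $p\ge3$. Mixing interactions or adding
correlators therefore cannot widen the gap at a given highest plateau.

For the proof, we work at $T_d$ and follow the curve
$q_a(\theta)=f_ae^{\theta/p_a}$, with $p_a=p(f_a)$ and $0\le\theta\le1$.
It stays in $[0,1)^n$ because $\ln f\le f-1$. Along it,
$\Xi=\sum_k\pi_ke^{\theta K_k}$, with $\pi_k=c_k\prod_af_a^{k_a}$ and
$K_k=\sum_ak_a/p_a$. Let $\ell(q)=qL'(q)=q^2/(1-q)$, so that
$q\ell'(q)=p(q)\ell(q)$ and $\ell(f)/p(f)=A(f)$. Since $f$ is stationary
and minimizes $V$ on $q\ge f$, the first two derivatives at $\theta=0$
give
\[
\sum_k\pi_kK_k=\mathcal A\equiv\sum_aw_aA(f_a),\qquad
\sum_k\pi_kK_k^2\le\mathcal A .
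\]
The convex function $e^{\theta K}/K$ lies above its tangent at $K=1$, that
is, $e^{\theta K}\ge e^\theta((2-\theta)K-(1-\theta)K^2)$. Therefore
$\Xi(q(\theta))\ge e^\theta\mathcal A$. At $\theta=0$ this is the bound on
$\Sigma_d$. For general $\theta$ it gives
\[
\frac{\sum_aw_aL(q_a(\theta))}{\Xi(q(\theta))}\le\max_{a:\,f_a>0}Q(f_a,\theta),
\qquad Q(f,\theta)=\frac{e^{-\theta}L(fe^{\theta/p(f)})}{A(f)} .
\]
Multiplying $\Xi$ by more than the left-hand side makes $V$ negative. It
thus suffices to show that $Q$ is non-decreasing in $f$ and that
$\min_{0\le\theta\le1}Q=\rho$. Write $L/\ell=1/2-B$, with
$B(q)=\sum_{j\ge1}q^j/((j+1)(j+2))$. Differentiation shows that
$\partial_fQ\ge0$ is equivalent to
\begin{equation}
B(fe^{\theta/p})\ge\frac{f\,(2-f+2\theta)}{2(4-f)(2-f)} .
\label{B}
\end{equation}
By convexity in $\theta$, the left-hand side is at least
$B(f)+\theta fB'(f)/p$. At $\theta=0$ this dominates the right-hand side,
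as $B(f)\ge f/6$. At $\theta=1$ it equals the right-hand side, by the
identity $(2-f)B+(1-f)fB'=f/2$, which is checked term by term. Both
expressions are affine in $\theta$, so Eq.~(\ref{B}) holds. Next,
$\partial_\theta\ln Q=\ell/(pL)-1$ increases with $\theta$. It is negative
at $\theta=0$, because $L(f)-A(f)=2\Sigma_{\rm D}(f)>0$. It is
non-negative at $\theta=1$, by Eq.~(\ref{B}). The minimum defining $\rho$
is therefore reached for $0\le\theta\le1$, which completes the proof.

We can now return to the two liquids. The temperatures given in
Ref.~\cite{kas} are $T_d=257$~K, $T_s=242$~K, $T_g=220$~K and $T_K=175$~K
for salol, and $T_d=388$~K, $T_s=376$~K and $T_g=333$~K for CKN, with
uncertainties of $5$~K on $T_d$ and $T_s$. Inserting $q=0.645$, $0.93$ and
$0.995$, respectively, in the definition of $\rho$ gives
\[
\rho(1/2)<1.092,\qquad\rho(5/6)<1.348,\qquad\rho(0.98)<2.11 .
\]
The first value shows that, in any model with plateaus as low as those of
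\Ft, a $9.2\%$ increase of the vertices bridges the two transitions. In
this sense their proximity was built in. The other two values have to be
compared with $(T_d/T_g)^2=1.365$ for salol and $1.358$ for CKN, and with
$(T_d/T_K)^2=2.157$ for salol. At these central values, \emph{every}
temperature-independent Hamiltonian of our class with plateaus at most
$5/6$ has $T_s>T_g$ for both liquids. Reaching $T_K$ in salol requires a
plateau above $0.98$.

For linearly varying vertices, Eq.~(\ref{Tstar}) is the relevant bound,
and we can estimate how much it loses. On the discontinuous line of the
\Ft\ model, $v_1=(1-2f)/(1-f)^2$ and $v_2=1/(1-f)^2$, so
\[
2\,\partial_qV(q;T_d)=\frac{q\,(q-f)^2}{(1-f)^2(1-q)} .
\]
Because $1/(1-q)$ increases, integration gives, for $y=q/f\ge1$,
\[
\frac{V(q;T_d)}{V(f;T_d)}\ge3y^4-8y^3+6y^2\ge(6\sqrt2-8)\,y^3 .
\]
Suppose that neither fitted vertex decreases on cooling. Then
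$V(q;T)=V(q;T_d)-(T_d-T)\,U(q)$, with $U(q)\le y^3U(f)$ for $q\ge f$, and
the overlap $q_s$ at the discontinuous static transition is at least $f$.
Since $T_d-T_s=V(q_s;T_d)/U(q_s)$ and $T_d-T_*=V(f;T_d)/U(f)$, we obtain
\[
T_d-T_*\le\frac{T_d-T_s}{6\sqrt2-8}<2.061\,(T_d-T_s).
\]
Under this assumption on the fit, $T_*\ge226$~K for salol and
$T_*\ge363$~K for CKN. The same lower bounds on $T_s$ then hold in any
generic model with convex vertices whose $S(T)$ has the same tangent at
$T_d$ as that of the fitted driving correlator, whatever its kernel and
its number of modes. Both lie above $T_g$. With the least favorable choice
of the quoted uncertainties they become $210$~K and $347$~K. For CKN the
conclusion $T_s>T_g$ survives, and for salol the bound remains far above
$T_K$.

Some limitations should be kept in mind. The proofs concern overdamped
dynamics, and extending them to spectra with inertial peaks relies on the
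usual insensitivity of structural relaxation to the microscopic motion
\cite{gotze}. They require the kernels to derive from a single function
$\Xi$. This is what provides an equivalent spin glass, but the
wave-vector-dependent MCT of liquids does not have this form in general.
The sum rule involves all the modes that carry weight, which one
experimental probe need not represent faithfully. We have not evaluated
the constant $C$, and we have not reanalyzed any spectrum. Lastly,
Eq.~(\ref{Tstar}) is only a bound. For a single correlator one can do
better: $\phi(t)$ sweeps the whole interval $(0,1)$, so Eqs.~(\ref{dyson})
and (\ref{W}) reconstruct $V$ from one spectrum, and two temperatures
determine $T_s$ exactly when the vertices are linear in $T$.

In conclusion, the configurational entropy of a spherical mean-field glass
at $T_d$ and its temperature slope are determined by the loss angles of
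the liquid. They bound $T_s$ from below without any fit of a memory
kernel, and the plateau heights provide an independent sharp bound. Within
this class, a static transition near the measured Kauzmann temperature
cannot be obtained merely by refining the kernel. It requires different
spectral integrals from those of the \Ft\ fit or vertices that are not
convex in $T$, and, if the Hamiltonian is independent of temperature,
modes that are almost completely arrested at $T_d$.

\begin{thebibliography}{99}
\bibitem{kauzmann} W.~Kauzmann, Chem. Rev. \textbf{43}, 219 (1948).
\bibitem{ktw} T.~R.~Kirkpatrick and D.~Thirumalai, Phys. Rev. B
\textbf{36}, 5388 (1987); T.~R.~Kirkpatrick, D.~Thirumalai and
P.~G.~Wolynes, Phys. Rev. A \textbf{40}, 1045 (1989).
\bibitem{gotze} W.~G\"otze, \emph{Complex Dynamics of Glass-Forming
Liquids} (Oxford University Press, 2009).
\bibitem{kas} V.~Krakoviack and C.~Alba-Simionesco,
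arXiv:cond-mat/9912223.
\bibitem{puz} G.~Parisi, P.~Urbani and F.~Zamponi, \emph{Theory of Simple
Glasses} (Cambridge University Press, 2020).
\bibitem{ikezam} H.~Ikeda and F.~Zamponi, arXiv:2607.26793.
\bibitem{chemou} H.-B.~Chen and J.-C.~Mourrat, arXiv:2609.32710.
\bibitem{cipcug} R.~Cipolloni and L.~F.~Cugliandolo, arXiv:2609.17522.
\bibitem{calta} F.~Caltagirone, U.~Ferrari, L.~Leuzzi, G.~Parisi,
F.~Ricci-Tersenghi and T.~Rizzo, Phys. Rev. Lett. \textbf{108}, 085702
(2012).
\bibitem{bos} L.~Berthier and D.~Coslovich, arXiv:1401.5260; L.~Berthier,
M.~Ozawa and C.~Scalliet, J. Chem. Phys. \textbf{150}, 160902 (2019).
\bibitem{javerzat} N.~Javerzat, G.~Jung, J.~Kurchan and M.~Ozawa,
arXiv:2605.29945.
\bibitem{wang} Z.-L.~Wang, J.~F.~Douglas, M.~Baggioli, Z.-Y.~Sun and
W.-S.~Xu, arXiv:2610.39098.
\bibitem{chs} A.~Crisanti, H.~Horner and H.-J.~Sommers, Z. Phys. B
\textbf{92}, 257 (1993).
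\bibitem{bckm} J.-P.~Bouchaud, L.~Cugliandolo, J.~Kurchan and M.~M\'ezard,
Physica A \textbf{226}, 243 (1996).
\bibitem{cs} A.~Crisanti and H.-J.~Sommers, Z. Phys. B \textbf{87}, 341
(1992).
\bibitem{talagrand} For a rigorous treatment of one species, see
M.~Talagrand, Probab. Theory Relat. Fields \textbf{134}, 339 (2006).
\bibitem{gs} W.~G\"otze and L.~Sj\"ogren, J. Math. Anal. Appl.
\textbf{195}, 230 (1995); see also T.~Franosch and Th.~Voigtmann,
J. Stat. Phys. \textbf{109}, 237 (2002).
\bibitem{fpm} S.~Franz and G.~Parisi, J. Phys. I France \textbf{5}, 1401
(1995); R.~Monasson, Phys. Rev. Lett. \textbf{75}, 2847 (1995).
\bibitem{baym} B.~Vanderheyden and G.~Baym, J. Stat. Phys. \textbf{93},
843 (1998); D.~Blaschke, G.~R\"opke and G.~Baym, arXiv:2512.03876.
\bibitem{gps} A.~Georges, O.~Parcollet and S.~Sachdev, Phys. Rev. B
\textbf{63}, 134406 (2001).
\bibitem{ssv} R.~L.~Schilling, R.~Song and Z.~Vondra\v{c}ek,
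\emph{Bernstein Functions}, 2nd ed. (de Gruyter, 2012).
\bibitem{cstap} A.~Crisanti and H.-J.~Sommers, J. Phys. I France
\textbf{5}, 805 (1995).
\end{thebibliography}

\end{document}
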